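\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}{\sigma}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\R}{\mathbb{R}}

\title{\textsf{Allowable graphs of permutations\\ and oriented matroids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sweeping $n$ points by parallel hyperplanes, in all possible directions, produces a graph whose vertices are permutations of $[n]$. Padrol and Philippe axiomatized such graphs as \emph{allowable graphs of permutations}, extending the allowable sequences of Goodman and Pollack to every dimension. They asked whether each of these graphs comes from an oriented matroid.

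We prove that the answer is yes for $n\le 5$ and no for every $n\ge 6$. The counterexamples are doubly exponential in number, they cannot be detected by looking at a bounded number of points, and every partial cube is a convex subgraph of one of them.
\end{abstract}

\section{\textsf{Introduction}}

A line moving across a planar point set meets the points in some order. As its direction rotates, this order runs through an \emph{allowable sequence} of permutations, one of the basic combinatorial models of planar geometry \cite{GP}. In higher dimensions the directions form a sphere, and the orders are the vertices of a graph.

Padrol and Philippe \cite{PP} proposed two combinatorial models for this graph. \emph{Sweep oriented matroids} are oriented matroids whose covectors are ordered partitions of the points. \emph{Allowable graphs of permutations} are defined by three elementary axioms in the style of Goodman and Pollack. Every sweep oriented matroid gives an allowable graph, and they left the converse open: \textbf{Is every allowable graph of permutations the tope graph of an oriented matroid?} In their terminology, the question is whether every \emph{sweep acycloid} is an oriented matroid. We answer it for every number of points.

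\smallskip
\noindent\textbf{1.1. Outline.} Each paragraph below describes one section and states its main results. The definitions are given in the body of the paper.

\smallskip
\noindent\textbf{1.2. Allowable graphs} are centrally symmetric graphs of permutations in which any two vertices are joined by an allowable sequence. We call one \emph{matroidal} if its vertices are the topes of an oriented matroid.

\smallskip
\noindent\textbf{1.3. The cells} of an allowable graph are its centrally symmetric convex subgraphs. They are described by ordered partitions, and a known criterion uses them to decide whether the graph is matroidal.

\smallskip
\noindent\textbf{1.4. Five points} leave no room for this criterion to fail:

\begin{quote}
\textbf{Theorem \ref{thm:five}.} \emph{Every allowable graph of permutations of $[n]$ with $n\le 5$ is matroidal.}
\end{quote}

\smallskip
\noindent\textbf{1.5. Six or more points} do. Give the letters $1,3,5$ the weight $-1$ and the letters $2,4,6$ the weight $+1$. Take the $360$ permutations whose partial sums of weights include both a positive and a negative number, and add $123456$ and $654321$. The result is an allowable graph which is not matroidal. More generally:

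\begin{quote}
\textbf{Theorem \ref{thm:main}.} (Short version) \emph{For every $n\ge 6$ there is an allowable graph of permutations of $[n]$ which is not matroidal, and whose edges are all adjacent transpositions.}
\end{quote}

\smallskip
\noindent\textbf{1.6. The gap between the two models} is wide. There are at least $(m!)^{m!}$ such graphs, where $m=\lfloor n/2\rfloor$ (Corollary \ref{cor:count}). No axiom about a bounded number of points excludes them all:

\begin{quote}
\textbf{Theorem \ref{thm:minimal}.} \emph{For every even $n\ge 6$ there is a non-matroidal allowable graph on $[n]$ whose restriction to any $n-1$ letters consists of all $(n-1)!$ permutations.}
\end{quote}

\noindent Finally, their convex subgraphs are completely unrestricted:

\begin{quote}
\textbf{Theorem \ref{thm:universal}.} (Short version) \emph{Every partial cube is a convex subgraph of an allowable graph of permutations.}
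\end{quote}

\section{\textsf{Allowable graphs of permutations}}\label{sec:def}

\begin{remark}
Permutations are written as words $\s=\s_1\ldots\s_n$, and $\overline{\s}$ is the reverse of $\s$. We write $\inv(\s,\tau)$ for the set of pairs of letters which $\s$ and $\tau$ list in opposite orders. The two permutations \emph{agree} on all the other pairs. We assume $n\ge 2$.
\end{remark}

A \emph{move} reverses one or more disjoint substrings of a permutation, each of length at least two. It is \emph{simple} if it only swaps two adjacent letters. An \emph{allowable sequence} is a sequence of permutations, each obtained from the previous one by a move, in which no pair of letters is reversed twice.

\begin{definition}[\cite{PP}]
An \emph{allowable graph of permutations} of $[n]$ is a graph whose vertex set is a non-empty set $\Pi$ of permutations of $[n]$, whose edges are moves, and which satisfies:
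\begin{enumerate}
\item[(A1)] If $\s\in\Pi$, then $\overline{\s}\in\Pi$.
\item[(A2)] Any two vertices are joined by a path which is an allowable sequence.
\item[(A3)] The sets of pairs reversed by two edges are either equal or disjoint.
\end{enumerate}
We denote the graph by $\Pi$ as well, and call the paths in (A2) \emph{allowable paths}. The graph is \emph{simple} if all its edges are simple moves.
\end{definition}

The \emph{sign vector} of $\s$ has one coordinate for each pair $i<j$, equal to $+$ if $i$ precedes $j$ in $\s$, and to $-$ otherwise.

\begin{definition}
An allowable graph is \emph{matroidal} if the sign vectors of its vertices are the topes of an oriented matroid.
\end{definition}

We refer to \cite{OM} for oriented matroids. The basic example comes from $n$ distinct points in $\R^d$. The orders that generic linear functionals induce on them form an allowable graph. It is matroidal, because these orders correspond to the regions of a hyperplane arrangement.

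The set of pairs reversed by an edge is called a \emph{class}. By (A1)--(A3), the classes partition the set of all pairs, and $\inv(\s,\tau)$ is the disjoint union of the classes of the edges of any allowable path from $\s$ to $\tau$. Keep one coordinate of the sign vector for each class. The discarded coordinates are copies or negatives of the remaining ones, so this does not affect whether we have the topes of an oriented matroid. In this way $\Pi$ becomes a centrally symmetric isometric subgraph of a cube, and its shortest paths are its allowable paths.

\begin{remark}\label{rem:history}
Isometric subgraphs of cubes are called \emph{partial cubes}. The centrally symmetric ones are called \emph{antipodal}, and correspond to \emph{acycloids}. General acycloids need not be oriented matroids; examples, including ones obtained by locally perturbing an oriented matroid, are due to Fukuda and Handa \cite{FH,Handa}. Our construction is also a local perturbation. The extra difficulty in the question of \cite{PP} is that every sign vector must be an acyclic orientation of the complete graph.
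\end{remark}

\section{\textsf{The cells of an allowable graph}}

\begin{definition}
Let $\Pi$ be an allowable graph and $D$ a union of classes. Prescribe an order on each pair outside $D$, and let $F$ be the set of all vertices of $\Pi$ which have these orders. We call $(F,D)$ a \emph{cell} if $F$ is non-empty and, for every $\s\in F$, there is a vertex $\s^D\in F$ with $\inv(\s,\s^D)=D$.

A vertex $\tau$ of $\Pi$ \emph{projects} to the cell if some member of $F$ agrees with $\tau$ on $D$.
\end{definition}

An allowable path between two members of $F$ reverses only pairs of $D$, so it stays in $F$.

The following criterion is the only outside result that our proofs use. Knauer and Marc \cite{KM} proved that a graph is the tope graph of an oriented matroid if and only if it is an antipodal partial cube all of whose antipodal convex subgraphs are gated. This is closely related to the tope axioms of da Silva \cite{dS}. The antipodal convex subgraphs of $\Pi$ are its cells, and a gate of $\tau$ in a cell $(F,D)$ is a member of $F$ which agrees with $\tau$ on $D$. Moreover, the embedding of a partial cube in a cube, with no constant coordinates, is unique up to permuting and negating coordinates. Their theorem therefore reads as follows.

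\begin{theorem}[\cite{KM}]\label{thm:criterion}
An allowable graph is matroidal if and only if every vertex projects to every cell.
\end{theorem}

We will need the following description of the cells, in the spirit of the potential sweeps of \cite{PP}.

\begin{lem}\label{lem:blocks}
For every cell $(F,D)$ there is an ordered partition $B_1|\cdots|B_r$ of $[n]$ such that $D$ is the set of pairs contained in a block, and $F$ is the set of vertices which list the letters of $B_1$ first, then those of $B_2$, and so on.
\end{lem}

\begin{proof}
We first show that $\{a,b\},\{b,c\}\in D$ implies $\{a,c\}\in D$, for distinct letters $a,b,c$. Suppose not, and say that $a$ precedes $c$ throughout $F$. If $b$ were between $a$ and $c$ in some $\s\in F$, then $\s^D$ would put $b$ before $a$, $a$ before $c$, and $c$ before $b$, which is impossible. So in each member of $F$, the letter $b$ either precedes both $a$ and $c$ or follows both. These two alternatives are exchanged by $\s\mapsto\s^D$. Hence some move on an allowable path from $\s$ to $\s^D$ carries $b$ past both letters. That move reverses a substring containing $a$, $b$ and $c$, so it reverses $\{a,c\}$, a contradiction.

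Thus $D$ is the set of pairs contained in the blocks of a partition. Suppose that in some $\s\in F$ a letter $x$ comes after $a$ and before $b$, where $a$ and $b$ lie in a block that does not contain $x$. Then $\s^D$ puts $a$ before $x$, $x$ before $b$, and $b$ before $a$, which is again impossible. So each block is a substring of each member of $F$. The order of the blocks is exactly the information prescribed outside $D$.
\end{proof}

\begin{remark}
If $\Pi$ is matroidal, then the topes above any covector form a cell. By Lemma \ref{lem:blocks}, every covector is the sign vector of an ordered partition. So the matroidal allowable graphs are exactly those that come from sweep oriented matroids.
\end{remark}

\section{\textsf{Five points}}

\begin{theorem}\label{thm:five}
Every allowable graph of permutations of $[n]$ with $n\le 5$ is matroidal.
\end{theorem}

\begin{proof}
Let $(F,D)$ be a cell, and suppose that some vertex does not project to it. Among such vertices, choose $\tau$ so that it disagrees with the members of $F$ on as few pairs outside $D$ as possible. Let $A$ be the set of classes which are contained in $D$ and are reversed by an edge at $\tau$.

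First we show that every $\rho\in F$ disagrees with $\tau$ on some class of $A$. We have $\tau\neq\rho$, since members of $F$ project to the cell. Let $\tau\tau'$ be the first edge of an allowable path from $\tau$ to $\rho$. Its class is contained in $\inv(\tau,\rho)$. If this class were disjoint from $D$, then $\tau'$ would agree with $\tau$ on $D$, so it would not project either, and it would have fewer disagreements outside $D$. Hence the class belongs to $A$.

Next we show that $|A|\ge 3$. By the previous paragraph $A$ is not empty. Fix $\rho\in F$. If $A$ has one class, then one of $\rho$ and $\rho^D$ agrees with $\tau$ on it. If $A$ has two classes, then an allowable path from $\rho$ to $\rho^D$ reverses them at different steps. So it has a vertex $\pi\in F$ at which exactly one of them has been reversed. The four vertices $\rho,\pi,\rho^D,\pi^D$ show all four possible orientations of the two classes, so one of them agrees with $\tau$ on both. Both cases contradict the previous paragraph.

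Every class in $A$ contains a pair of letters which are adjacent in $\tau$, and distinct classes are disjoint. So at least three of the $n-1\le 4$ adjacent pairs of $\tau$ lie inside the blocks of Lemma \ref{lem:blocks}. Reading $\tau$ from left to right, we therefore change blocks at most once. It follows that there are at most two blocks, and that each is a substring of $\tau$. Hence $\tau$ or $\overline{\tau}$ belongs to $F$. In the first case $\tau$ projects to the cell. In the second case $(\overline{\tau})^D\in F$ agrees with $\tau$ on $D$, so $\tau$ projects again.

This contradiction shows that every vertex projects to every cell, and Theorem \ref{thm:criterion} applies.
\end{proof}

The proof shows that a failure requires a permutation with three adjacent pairs inside blocks and at least two changes of block. Six letters are just enough.

\section{\textsf{Six or more points}}\label{sec:six}

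Fix $m\ge 3$ and $n\ge 2m$. The letters $1,3,\ldots,2m-1$ are called \emph{odd} and have weight $c_i=-1$. The letters $2,4,\ldots,2m$ are called \emph{even} and have weight $c_i=+1$. The letters larger than $2m$ are called \emph{neutral} and have weight $c_i=0$.

The \emph{heights} of a permutation $\s$ are the sums
\[
h_t=c_{\s_1}+\cdots+c_{\s_t},\qquad 1\le t\le n-1.
\]
They are not all zero. We call $\s$ \emph{negative} if all its heights are at most $0$, \emph{positive} if they are all at least $0$, and \emph{mixed} otherwise. The total weight is $0$, so reversal exchanges the negative and the positive permutations, and preserves the mixed ones. Let $\Pi_0$ be the set of mixed permutations.

\begin{definition}
A set of permutations is \emph{geodesic} if any two of its members are joined by an allowable sequence of simple moves that stays in the set.
\end{definition}

A non-empty geodesic set which is closed under reversal is a simple allowable graph, whose edges are all the simple moves between its members. Axiom (A3) is automatic in this case.

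\subsection{\textsf{The mixed permutations}}

Let $H=\{x\in\R^n: \sum_i c_ix_i=0\}$. A vector $x$ \emph{induces} $\s$ if $x_{\s_1}<\cdots<x_{\s_n}$.

\begin{lem}\label{lem:mixed}
A permutation is mixed if and only if it is induced by a vector of $H$. The set $\Pi_0$ is geodesic.
\end{lem}

\begin{proof}
If $x$ induces $\s$, summation by parts gives
\[
\sum_i c_ix_i=-\sum_{t=1}^{n-1}h_t\,(x_{\s_{t+1}}-x_{\s_t}).
\]
The differences on the right are arbitrary positive numbers, and the heights are not all zero. So the sum can vanish if and only if the heights take both signs.

For a pair $e=\{i,j\}$, let $H_e$ be the hyperplane $x_i=x_j$. If $e\ne f$, then $K_{ef}=H\cap H_e\cap H_f$ has codimension two in $H$. Indeed, the vector $c$ has at least six non-zero entries, so it is not a combination of the normals of $H_e$ and $H_f$.

Let $\s,\tau\in\Pi_0$, and let $x\in H$ induce $\s$. The vectors of $H$ which induce $\tau$ form a non-empty open subset of $H$. Choose one of them, $y$, outside the finitely many proper subspaces $K_{ef}+\R x$. Then the segment from $x$ to $y$ avoids every $K_{ef}$. Along this segment the induced order changes by simple moves, and each pair is reversed at most once.
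\end{proof}

\begin{remark}
Geometrically, $H$ is the space of affine functions on $n$ points that span $\R^{n-2}$ and have $c$ as their only affine dependence. So $\Pi_0$ is the graph of sweeps of an actual point configuration.
\end{remark}

\subsection{\textsf{Adding zigzags}}

\begin{definition}
A \emph{zigzag} is a permutation $z=z_1\ldots z_{2m}$ of $[2m]$ with odd letters in the odd positions and even letters in the even positions. Its \emph{couples} are the pairs $\{z_1,z_2\},\ldots,\{z_{2m-1},z_{2m}\}$, and its \emph{matching} is the unordered set of its couples.
\end{definition}

We say that a permutation \emph{respects} a zigzag $z$ if it lists the odd letter of each couple of $z$ before the even one.

\begin{lem}\label{lem:zigzag}
Let $z$ be a zigzag, and let $g$ be a permutation of the neutral letters.
\begin{enumerate}
\item Swapping the letters in some, but not all, of the couples of the word $zg$ gives a mixed permutation.
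\item Every permutation of $[n]$ which respects $z$ is negative.
\item Every zigzag which respects $z$ has the same matching as $z$.
\end{enumerate}
\end{lem}

\begin{proof}
The height is $+1$ in the middle of a swapped couple and $-1$ in the middle of an unswapped one. This proves 1. If a permutation respects $z$, then each of its initial segments contains at least as many odd letters as even ones. This proves 2.

Now let $z'$ be a zigzag which respects $z$. For each couple of $z$, subtract the position in $z'$ of its odd letter from the position in $z'$ of its even letter. These $m$ differences are positive integers, and their sum is
\[
(2+4+\cdots+2m)-(1+3+\cdots+(2m-1))=m.
\]
So they all equal $1$, and every couple of $z$ is a couple of $z'$.
\end{proof}

We can now state the construction. When $n=2m$, the only permutation of the neutral letters is the empty word.

\begin{theorem}\label{thm:main}
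Let $m\ge 3$ and $n\ge 2m$. Let $Z$ be a non-empty set of zigzags with pairwise different matchings. For each $z\in Z$, let $G_z$ be a non-empty geodesic set of permutations of the neutral letters. Put
\[
N=\{zg: z\in Z,\ g\in G_z\},\qquad \overline{N}=\{\overline{\s}:\s\in N\},\qquad \Pi=\Pi_0\cup N\cup\overline{N}.
\]
Then $\Pi$ is a simple allowable graph, and it is not matroidal.
\end{theorem}

\begin{proof}
The members of $N$ are negative, and those of $\overline N$ are positive. The set $\Pi$ is closed under reversal.

\smallskip
\noindent\textit{The set $\Pi$ is geodesic.} Let $\s,\tau\in\Pi$ be distinct. By induction on $|\inv(\s,\tau)|$, it is enough to find a simple move at one of them which stays in $\Pi$ and reverses a pair of $\inv(\s,\tau)$. If both are mixed, Lemma \ref{lem:mixed} provides such a move. Otherwise, after exchanging or reversing both if necessary, we may assume that $\s=zg\in N$.

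\noindent\textit{Case 1:} $\tau$ does not respect $z$. Then some couple of $z$ belongs to $\inv(\s,\tau)$. Swapping it in $\s$ gives a member of $\Pi_0$, by Lemma \ref{lem:zigzag}.1.

\noindent\textit{Case 2:} $\tau$ respects $z$. By Lemma \ref{lem:zigzag}.2, $\tau$ is negative, so $\tau=z'g'\in N$. By Lemma \ref{lem:zigzag}.3, the zigzags $z$ and $z'$ have the same matching, so $z'=z$. Thus $g$ and $g'$ are distinct members of the geodesic set $G_z$. The first move of an allowable sequence of simple moves from $g$ to $g'$ in $G_z$ is the move we need.

\smallskip
\noindent\textit{The graph $\Pi$ is not matroidal.} Fix $zg\in N$, and let $D$ be the set of couples of $z$. Every class of $\Pi$ is a single pair, so $D$ is a union of classes. Let $z'$ be the zigzag obtained from $z$ by exchanging the places of its first two couples. Exactly $2^m$ permutations agree with $z'g$ outside $D$, one for each set of couples that we may swap. Let $F$ consist of those which belong to $\Pi$.

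By Lemma \ref{lem:zigzag}.1, $F$ contains all of them except possibly two: the permutation $z'g$ itself, and the permutation $w$ in which every couple has been swapped. We claim that these two are not in $\Pi$.

The permutation $z'g$ is negative, so it could only belong to $N$. It does not, because $z'\neq z$ has the same matching as $z$. The permutation $w$ is positive, so it belongs to $\Pi$ only if $\overline{w}\in N$. If there are neutral letters, then $\overline{w}$ begins with one of them, so $\overline{w}\notin N$. If there are none, then $\overline{w}$ is a zigzag with the same matching as $z$. It ends with the second couple of $z$, while $z$ ends with its $m$th couple. Since $m\ge 3$, we have $\overline{w}\neq z$, and again $\overline{w}\notin N$.

So $F$ consists precisely of the $2^m-2$ permutations in which some, but not all, couples are swapped. This set is non-empty and is preserved by swapping all couples. Hence $(F,D)$ is a cell. No member of $F$ agrees with the vertex $zg$ on $D$, so $\Pi$ is not matroidal by Theorem \ref{thm:criterion}.
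\end{proof}

\begin{example}\label{ex:six}
Take $m=3$, $n=6$ and $Z=\{123456\}$. Of the $20$ arrangements of three minus signs and three plus signs, five are negative and five are positive. So $|\Pi_0|=10\cdot 3!\cdot 3!=360$, and $\Pi$ has $362$ vertices. The cell in the proof belongs to the ordered partition $34|12|56$. It is the hexagon
\[
431256,\quad 432156,\quad 342156,\quad 342165,\quad 341265,\quad 431265.
\]
The projection of $123456$ to this cell would be $341256$, which is not a vertex.
\end{example}

\begin{remark}
Example \ref{ex:six} can also be checked without Theorem \ref{thm:criterion}. The members of $\Pi_0$ are the topes of an oriented matroid of rank $4$, so all $16$ sign patterns occur on some four pairs. An oriented matroid with tope set $\Pi$ would then have rank at least $4$, and each of its topes would have at least four neighbors \cite[Chapter 4]{OM}. But $123456$ has only three, namely $213456$, $124356$ and $123465$.
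\end{remark}

Taking $m=3$ in Theorem \ref{thm:main}, and combining it with Theorem \ref{thm:five}, we get the complete answer to the question of Padrol and Philippe.

\begin{cor}
All allowable graphs of permutations of $[n]$ are matroidal if and only if $n\le 5$.
\end{cor}

\section{\textsf{The gap between the two models}}

\subsection{\textsf{The number of counterexamples}}

\begin{cor}\label{cor:count}
Let $n\ge 6$ and $m=\lfloor n/2\rfloor$. There are at least $(m!+1)^{m!}-1$ simple allowable graphs of permutations of $[n]$ which are not matroidal.
\end{cor}

\begin{proof}
There is at most one neutral letter, so the sets $G_z$ are forced. There are $m!$ matchings between the odd and the even letters, and each is the matching of $m!$ zigzags. To specify $Z$ we choose, for each matching, one of its zigzags or none, and we exclude the empty set. Different choices give different graphs.
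\end{proof}

\subsection{\textsf{Minimal counterexamples}}

The \emph{restriction} of a set of permutations to a set of letters is obtained by erasing all the other letters. One might hope to recover the sweep oriented matroids by adding to (A1)--(A3) some conditions on restrictions of bounded size. This is not possible.

\begin{theorem}\label{thm:minimal}
For every even $n\ge 6$ there is a non-matroidal allowable graph on $[n]$ whose restriction to any $n-1$ letters consists of all $(n-1)!$ permutations.
\end{theorem}

\begin{proof}
Take any graph of Theorem \ref{thm:main} with $n=2m$. Fix a letter $j$ and an order of the other letters. Choose generic numbers $x_i$, for $i\neq j$, in that order. Since $c_j\ne 0$, there is a unique $x_j$ for which $x\in H$. This $x_j$ is a linear form in the other coordinates which involves all of them, so by genericity it differs from each of them. By Lemma \ref{lem:mixed}, the vector $x$ induces a member of $\Pi_0$, and that member restricts to the given order.
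\end{proof}

Thus every proper restriction of this graph is the same as the corresponding restriction of the matroidal graph $\Pi_0$.

\subsection{\textsf{Convex subgraphs}}

A convex subgraph of an allowable graph is necessarily a partial cube. Knauer and Marc \cite{KM} showed that every partial cube is a convex subgraph of an antipodal one. We show that the antipodal partial cube may be taken to be an allowable graph of permutations.

\begin{theorem}\label{thm:universal}
Every isometric subgraph $Q$ of the $d$-cube is isomorphic to a convex subgraph of a simple allowable graph of permutations of $[2d+6]$.
\end{theorem}

\begin{proof}
Take $m=3$ and $Z=\{z\}$ with $z=123456$. There are $2d$ neutral letters, which we list in increasing order and group into $d$ consecutive pairs. To a vertex $q\in\{0,1\}^d$ of $Q$, associate the word obtained by swapping the $t$th pair whenever $q_t=1$. Two of these words differ by a simple move if and only if the corresponding vertices are adjacent. Since $Q$ is isometric, the words form a geodesic set $G_z$.

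Apply Theorem \ref{thm:main}. The subgraph induced on $N$ is isomorphic to $Q$. By Lemma \ref{lem:zigzag}.2, $N$ is the set of all vertices of $\Pi$ which respect $z$. A shortest path reverses no pair twice, so every shortest path between two members of $N$ stays in $N$. Hence $N$ is convex.
\end{proof}

If $Q$ is antipodal, then $N$ is a cell. So every acycloid occurs as a cell of an allowable graph of permutations, including the non-matroidal ones mentioned in Remark \ref{rem:history}.

\end{document}
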